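# Scalar absorption and charge screening in black hole–neutron star binaries in scalar-tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-Newtonian (PN) waveforms for black hole–neutron star binaries in scalar-tensor gravity treat the black hole as a point mass that does not couple to the scalar field. We show that this description is incomplete from the first order beyond dipole radiation. In an eccentric binary the star induces a charge on the black hole, whose horizon then absorbs scalar energy at the same PN order as the quadrupole flux of general relativity. We compute the change of the black-hole mass and spin per radial period through 2PN order, three orders beyond dipole radiation. The results are in closed form for any mass ratio, eccentricity, aligned spin and stellar scalar charge. For a nonspinning black hole they supply the terms missing from the published 1.5PN evolution of eccentric orbits. We also find that the black hole returns part of the field to the star. Near the onset of spontaneous scalarization this lowers the star's charge, and removes it at a critical orbital frequency.

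## I. Introduction

Binaries made of a black hole (BH) and a neutron star (NS) are now observed in gravitational waves [1], and there is evidence that one of them, GW200105, was eccentric [2]. Using such signals to test general relativity (GR) requires waveforms in competing theories.

In massless scalar-tensor (ST) gravity, a NS carries a scalar charge, which spontaneous scalarization can make large [3]. An isolated BH carries none [4]. A BHNS binary is therefore an efficient source of scalar dipole radiation.

Ma *et al.* [5] performed the first simulation of such a merger, for one nearly circular system with a spinning BH. They found that it merges about one wave cycle earlier than in GR, and they compared its inspiral with PN theory. That theory provides the equations of motion through 2.5PN order [6] and the radiation from circular orbits [7–9]. Trestini [10] extended the fluxes and the orbital evolution to eccentric orbits at 1.5PN order, and Almeida and Khan [11] recently rederived the instantaneous fluxes by effective field theory. In all these calculations the BH is a point mass with no scalar coupling.

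The no-hair theorem, however, concerns stationary fields. A BH in a time-dependent scalar field acquires a charge [12]. Wong, Davis and Gregory [13] derived the induced charge and dipole, related them to absorption, and applied them to BHs in external backgrounds. Absorption of a companion's scalar field has been computed in the test-mass limit [14,15], and at leading post-Minkowskian order for scattering [16]. We know of no calculation for bound, eccentric binaries of comparable masses.

Here we carry out that calculation. Our main result, Eqs. (12)–(16), is the complete scalar horizon contribution to the energy and angular-momentum balance through 2PN order. We then show that the NS charge changes during the inspiral even on a circular orbit, Eqs. (17)–(20). The method is the matching of a perturbed BH to a PN environment, as used for tidal heating in GR [17,18]. The work is analytic and does not describe the merger.

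Section II gives the response of the BH and the field that drives it, and Sec. III describes the orbit. Section IV contains the results and their checks. Section V works out the effect on the waveform, and Sec. VI concludes. The longer derivations are in three appendices.

We set $G_*=c=1$. Body 1 is the NS and body 2 is the BH. Their Einstein-frame masses are normalized by $m_1+m_2=1$, and $\nu=m_1m_2$. Flux orders are counted from the GR quadrupole flux, so dipole radiation is $-1$PN.

## II. Equations of motion and analytical methods

### A. The Einstein frame

We start from

$$
S=\frac1{16\pi}\int\! d^4x\sqrt{-g}\,\big(R-2\nabla_a\varphi\nabla^a\varphi\big)-\int\! m_1(\varphi)\,d\tau_1+S_{\rm BH},
$$

where $\varphi$ is $\sqrt{4\pi}$ times the field $\psi$ of Ref. [5]. At the asymptotic value $\varphi_0$, define

$$
\alpha=\frac{d\ln m_1}{d\varphi},\qquad \beta=\frac{d\alpha}{d\varphi},\qquad q=-\alpha m_1 .
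$$

Thus $\alpha$ is the $\alpha_{\rm NS}$ of Ref. [5], and an isolated star has $\varphi-\varphi_0\simeq q/r$. We do not assume that $\alpha$ is small.

In harmonic coordinates, with $h^{ab}=\sqrt{-g}\,g^{ab}-\eta^{ab}$, the scalar equation is

$$
\Box_\eta\varphi=-4\pi q z_1\,\delta^3(\mathbf x-\mathbf y_1)-h^{ab}\partial_a\partial_b\varphi . \tag{1}
$$

Here $\mathbf y_A$ are the positions and $z_A=d\tau_A/dt$. We write $\mathbf y_1-\mathbf y_2=r\mathbf n$ and $\mathbf v=\mathbf v_1-\mathbf v_2$.

### B. The response of the black hole

The BH has spin $S=\chi m_2^2$ along the orbital normal $\hat{\boldsymbol\ell}$, with $-1<\chi<1$. Put $\sigma=\sqrt{1-\chi^2}$. Its tidal distortion is of relative order $m_1m_2^2/r^3=O(v^6)$, and the distortion by the scalar stress is smaller still. Near the BH, $\varphi$ is therefore a test field on Kerr spacetime.

Let $\varphi_H$ be the horizon average of $\varphi$. Let $\mathbf g$ be the gradient of the external field in the nonrotating rest frame of the BH; it lies in the orbital plane. A prime denotes $d/d\tau_2$. Appendix A shows that the absorbed power and the torque, averaged over time, are

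$$
\mathcal P=2(1+\sigma)m_2^2\,\varphi_H'^{\,2}
+\frac{m_2^3}{3}\Big[-\chi\,\hat{\boldsymbol\ell}\cdot(\mathbf g\times\mathbf g')+\mathcal C m_2|\mathbf g'|^2\Big], \tag{2}
$$

$$
S'=\frac{m_2^3}{3}\Big[-\chi|\mathbf g|^2+\mathcal C m_2\,\hat{\boldsymbol\ell}\cdot(\mathbf g\times\mathbf g')\Big], \tag{3}
$$

where

$$
\mathcal C=2(1+\sigma)(1+2\chi^2)+4\chi B,\qquad B={\rm Im}\,\psi^{(0)}(2+i\chi/\sigma),
$$

and $\psi^{(0)}$ is the digamma function.

The three terms of Eq. (2) scale as $q^2v^{10}$, $q^2v^{11}$ and $q^2v^{14}$. They enter at 0PN, 0.5PN and 2PN order. The neglected corrections are of relative order $v^6$ in the monopole term and $v^4$ in the dipole term. Quadrupolar absorption starts at 2.5PN order.

The power $\mathcal P$ feeds the total energy of the BH in its own frame. That energy includes the coupling of the Kerr quadrupole to the tide of the NS, and equals $m_2-m_1S^2/(2m_2r^3)$ [19]. The mass parameter therefore evolves as

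$$
m_2'=\mathcal P+\frac{\chi m_1m_2}{r^3}\,S' . \tag{4}
$$

The last term is of 2PN order.

### C. The scalar field at the black hole

Write $N_A=\mathbf n\cdot\mathbf v_A$ and $U_A=m_A/r$. Solving Eq. (1) to relative order $v^4$ (Appendix B), we obtain

$$
\begin{aligned}
\varphi_H-\varphi_0=\frac qr\Big\{&1-\tfrac12N_1^2-\tfrac32U_2-\tfrac12v_1^2N_1^2+\tfrac38N_1^4
+U_2\big[\tfrac{15}8v^2+2N_1^2-\tfrac{63}8\dot r^2\big]\\
&-\tfrac76U_2^2+\tfrac{13}4U_1U_2+\frac{m_1^2+q^2}{3r^2}+\frac{\chi^2m_2^2}{6r^2}\Big\}.
\end{aligned}\tag{5}
$$

The gradient is needed only through relative order $v^3$. In the center-of-mass frame it is

$$
\mathbf g=\frac q{r^2}\Big\{\Big[1-\frac1r-\tfrac32m_2^2\dot r^2\Big]\mathbf n+\tfrac12(1+m_2^2)\,\dot r\,\mathbf v\Big\}. \tag{6}
$$

These components refer to the boosted global axes. The nonrotating frame of the BH turns relative to those axes at the geodetic rate [20]

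$$
\Omega_p=\frac{3m_1+\nu}{2r}\,\dot\phi , \tag{7}
$$

where $\phi$ is the orbital phase.

## III. Binary and scalar parameters

### A. The binary parameters

We use the harmonic-coordinate 2PN Lagrangian of Ref. [6], in the Einstein-frame form of Eqs. (III.2)–(III.6) of Ref. [21]. When body 2 has no scalar charge, it equals the GR Lagrangian plus

$$
L_q=q^2m_2\Big[-\frac{v^2-\dot r^2}{2r^2}+\frac{m_1}{3r^3}\Big]. \tag{8}
$$

We add the leading spin-orbit coupling, with the covariant spin condition [20], and the Kerr quadrupole [19]. Scalar corrections to these two couplings are of higher order.

Let $H$ be the total energy and $L$ the orbital angular momentum. We label orbits by

$$
P=\Big(\frac{H^2-m_1^2-m_2^2}{2\nu}\Big)^2-1,\qquad j=\frac{HL}{\nu},\qquad u=\frac1{j^2}. \tag{9}
$$

At Newtonian order $u$ is the inverse semilatus rectum. Circular orbits have $P=P_c(j)$, where Appendix C gives

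$$
\begin{aligned}
j^2P_c={}&-1-(2-\nu)u+\chi m_2(3+m_2)u^{3/2}\\
&-\Big[9-\tfrac{33}4\nu+\nu^2-\alpha^2m_1\big(1-\tfrac23m_1\big)+\chi^2m_2^2\Big]u^2 .
\end{aligned}\tag{10}
$$

We define a gauge-invariant eccentricity by $e^2=j^2(P-P_c)$. It vanishes on circular orbits and reduces to the Keplerian eccentricity at leading order.

### B. The scalar charge and the dissipative terms

Dipole radiation perturbs both the near-zone field and the orbit at relative order $v^3$. These perturbations do not affect our results.

To see this, consider a radial period centered on a periastron, and evaluate $P$ and $j$ at that periastron. The map $(t,\phi)\to(-t,-\phi)$ preserves the conservative orbit and the aligned spin, and the right-hand sides of Eqs. (2)–(4) are even under it. Radiative perturbations have the opposite parity to the conservative quantities they correct. Their first-order effect therefore integrates to zero, and their second-order effect is of relative order $v^6$.

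The NS feels no scalar field from the BH at leading order. The regular field at its position starts at order $qv^5$, with a radiative term. The resulting change of $q$ is beyond the accuracy of Eq. (5). It can still be large when $|\beta|\gg1$, and we treat that case in Sec. IV C.

## IV. Results

### A. Monopole absorption

Define $w=(\varphi_H-\varphi_0)/q$, which is a gauge-invariant measure of inverse separation. Combining Eq. (5) with the orbital equations (Appendix C) gives $w'^2=w^4\mathcal R(w)$. With $K=j^2w^2$,

$$
\begin{aligned}
\mathcal R={}&P+2w-K-3m_2Pw+4wK-(2+4m_2-m_2^2)w^2\\
&+\chi m_2\,j\,w^2\big[m_1P-2(1+m_2)w\big]\\
&+m_2w\big(-\tfrac94P^2+18PK-12K^2\big)+c_1Pw^2+c_2Kw^2+c_3w^3 ,
\end{aligned}\tag{11}
$$

where

$$
\begin{aligned}
c_1&=\tfrac13\big(2-52m_2-20m_2^2+2q^2+\chi^2m_2^2\big),\\
c_2&=-9+42m_2+6m_2^2-\alpha^2m_1,\\
c_3&=\tfrac13\big(8-64m_2-44m_2^2+4q^2+4\chi^2m_2^2\big).
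\end{aligned}
$$

The first term of Eq. (2) deposits the mass $2(1+\sigma)m_2^2q^2\oint w^2\sqrt{\mathcal R}\,|dw|$ in one radial period. Evaluating the integral, we find

$$
\Delta m_2^{(0)}=2\pi(1+\sigma)\,\alpha^2\nu^2\,u^{7/2}e^2\Big[1+\frac{e^2}4+u\mathcal M_1+u^{3/2}\mathcal M_{3/2}+u^2\mathcal M_2\Big], \tag{12}
$$

with

$$
\begin{aligned}
\mathcal M_1={}&13-10m_2+\tfrac52m_2^2+\big(\tfrac{27}4-6m_2+\tfrac38m_2^2\big)e^2,\\[2pt]
\mathcal M_{3/2}={}&-\chi m_2\Big[\tfrac{21+15m_2}2+\tfrac{9+51m_2}8e^2-\tfrac38m_1e^4\Big],\\[2pt]
\mathcal M_2={}&\tfrac{291}2-\tfrac{759}4m_2+\tfrac{469}4m_2^2-35m_2^3+\tfrac{35}8m_2^4\\
&+\big(\tfrac{231}2-\tfrac{579}4m_2+\tfrac{579}8m_2^2-15m_2^3+\tfrac{15}{32}m_2^4\big)e^2\\
&+\big(\tfrac{99}{16}-\tfrac12m_2+\tfrac{11}4m_2^2\big)e^4
+\chi^2m_2^2\big(\tfrac{11}2+\tfrac{27}8e^2+\tfrac18e^4\big)\\
&+\alpha^2m_1\Big[5m_1-7+\tfrac{34m_1-45}8e^2+\tfrac{4m_1-5}{16}e^4\Big].
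\end{aligned}\tag{13}
$$

No expansion in $e$ has been made. The monopole absorbs no angular momentum, so it always acts to circularize the orbit.

### B. Dipole absorption

The remaining terms of Eqs. (2)–(4) give

$$
\Delta S=\frac{2\pi}3\alpha^2\nu^2m_2\,u^{5/2}\Big[-\chi\,\mathcal G_0+\mathcal C m_2u^{3/2}\big(1+3e^2+\tfrac38e^4\big)\Big], \tag{14}
$$

$$
\begin{aligned}
\Delta m_2^{(1)}=\frac{2\pi}3\alpha^2\nu^2m_2\,u^4\Big\{-\chi\,\mathcal G_1+m_2u^{3/2}\Big[&\mathcal C\big(1+\tfrac{19}2e^2+\tfrac{69}8e^4+\tfrac9{16}e^6\big)\\
&-\chi^2m_1\big(1+5e^2+\tfrac{15}8e^4\big)\Big]\Big\},
\end{aligned}\tag{15}
$$

where

$$
\begin{aligned}
\mathcal G_0={}&1+\tfrac12e^2+u\Big[11-m_2+\tfrac52m_2^2+\big(11+\tfrac32m_2+\tfrac34m_2^2\big)e^2+\tfrac18e^4\Big]\\
&-\chi m_2u^{3/2}\Big[\tfrac{23+13m_2}2+\tfrac{21+39m_2}4e^2-\tfrac34m_1e^4\Big],\\[4pt]
\mathcal G_1={}&1+3e^2+\tfrac38e^4+u\Big[\tfrac{31-6m_2+9m_2^2}2+\big(55-3m_2+\tfrac{21}2m_2^2\big)e^2\\
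&\qquad\qquad\qquad\qquad+\tfrac{261+30m_2+15m_2^2}{16}e^4+\tfrac3{16}e^6\Big]\\
&-\chi m_2u^{3/2}\Big[19+9m_2+(53+39m_2)e^2+\tfrac{33+147m_2}8e^4-\tfrac34m_1e^6\Big].
\end{aligned}\tag{16}
$$

The total mass change is $\Delta m_2=\Delta m_2^{(0)}+\Delta m_2^{(1)}$. For $\chi>0$ the leading dipole term is superradiant.

### C. Screening of the neutron-star charge

The curvature produced by the BH scatters part of the star's field back onto the star. Call this regular self-field $\varphi_R$. On a circular orbit of frequency $\Omega$ it is constant.

The part of the two-body Lagrangian that is quadratic in $q$ equals $\tfrac12qz_1\varphi_R$, up to total derivatives. These vanish on a circular orbit. Equation (8), with $r^{-3}=\Omega^2$, then gives at leading order

$$
\varphi_R=-\kappa q,\qquad \kappa=m_2\Omega^2\big(1-\tfrac23m_1\big)>0 . \tag{17}
$$

Appendix B obtains the same value directly from Eq. (1). Its test-mass limit is known from self-force calculations [22].

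The self-field is linear in the actual charge of the star. In equilibrium that charge must therefore satisfy

$$
q=-\frac{dm_1}{d\varphi}\Big|_{\varphi=\varphi_0-\kappa q}. \tag{18}
$$

With $x=\Omega^{2/3}$, the first-order change is

$$
\frac{\delta q}{q}=(\beta+\alpha^2)\,\nu\big(1-\tfrac23m_1\big)x^3 . \tag{19}
$$

This is formally a 2PN effect in the flux. It is enhanced near the onset of spontaneous scalarization, where $\beta$ is large and negative.

Close to that onset, and for vanishing weak-field coupling $\alpha_0$, the star obeys the Landau relation [23]

$$
\varphi-\varphi_0=\lambda_2q+\tfrac16\lambda_4q^3,\qquad \lambda_4>0 .
$$

Equation (18) becomes $(\lambda_2+\kappa)q+\lambda_4q^3/6=0$, and there are two cases.

- If $\lambda_2>0$, then $q=0$ is the only solution. The BH does not trigger the dynamical scalarization found in double NS binaries [24].
- If $\lambda_2<0$, the isolated star has $q_\infty^2=6|\lambda_2|/\lambda_4$ and $dq/d\varphi=1/(2|\lambda_2|)=m_1|\beta+\alpha^2|$.

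In the second case the stable solution is

$$
q^2=q_\infty^2\Big(1-\frac{\Omega^2}{\Omega_D^2}\Big),\qquad
\Omega_D^2=\frac1{2\nu\big(1-\frac23m_1\big)|\beta+\alpha^2|}, \tag{20}
$$

for $\Omega<\Omega_D$, and $q=0$ above $\Omega_D$. A star close enough to the onset thus loses its charge before the merger.

Gravitational tides shift $\lambda_2$ only at order $r^{-6}$, whereas $\kappa\propto r^{-3}$. Equation (20) assumes that the star stays in equilibrium. This fails very near $\Omega_D$, where the relaxation becomes slow [25].

### D. Comparing to known limits

The results pass six checks.

1. **The 2PN Lagrangian.** Give body 2 a fictitious charge $\alpha_2$. On circular orbits, the derivative of the Lagrangian of Ref. [21] with respect to $\alpha\alpha_2$, at $\alpha_2=0$, must equal $\nu z_2w$. For $\chi=0$, that Lagrangian and Eq. (5) both give
$$
\frac\nu r\Big[1-\frac{3-\nu}{2r}+\frac{17+113\nu+9\nu^2+8q^2}{24r^2}\Big].
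$$

2. **A light NS.** For $m_1\to0$, $\chi=0$ and a circular orbit, the static Schwarzschild solution gives $w=z_1\,{\rm artanh}(1/r)$ exactly. Its expansion, $r^{-1}[1-3/(2r)+17/(24r^2)]$, agrees with Eq. (5).

3. **A light BH.** For $m_2\to0$, $\chi=0$ and $\alpha\to0$, the BH follows a Schwarzschild geodesic through the field $w=-\tfrac12\ln(1-2\xi)$, where $1/\xi$ is the areal radius. For small epicycles, the bracket in Eq. (12) must then equal $(1-3\xi)^{-2}(1-2\xi)^{-2}(1-6\xi)^{-1/2}$, with $u=\xi(1-3\xi)$. This is $1+13u+\tfrac{291}2u^2+\dots$, as in Eq. (13).

4. **Straight-line motion.** Keeping only $\mathcal R=P-K$, one passage at impact parameter $b=j/\sqrt P$ deposits $\pi m_2^2q^2\sqrt P/(2b^3)$ in a nonspinning BH. This is the result of Ref. [16], allowing for the factor $1/4\pi$ in our scalar stress tensor.

5. **Mass dependence.** In the variables (9), a nonspinning term of $\mathcal R$ with $n$ powers of $G$ should have degree at most $n$ in the masses [26]. The inputs (C3) and (C4) contain $m_2^4$, yet every excess power cancels in Eq. (11).

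6. **Induced dipole.** The static term in Eqs. (2) and (3), and their $\chi=0$ limit, match the induced dipoles in Eqs. (2.10) and (2.12) of Ref. [13].

## V. Imprint on the waveform

The total energy and angular momentum include those of the BH, and change only through the losses $\Delta E_\infty$ and $\Delta J_\infty$ to infinity. Over one radial period,

$$
\Delta(H-m_1-m_2)=-\Delta E_\infty-\Delta m_2,\qquad \Delta L=-\Delta J_\infty-\Delta S . \tag{21}
$$

The moments induced on the BH also radiate. They correct the time-dependent scalar monopole at relative order $v^3$, and the scalar dipole at relative orders $v^5$ and $v^6$. These corrections have the radiative parity of Sec. III B, so they leave $\Delta E_\infty$ and $\Delta J_\infty$ unchanged through 2PN order.

For $\chi=0$, Eqs. (12) and (21), together with the fluxes of Ref. [10], therefore give the full secular evolution through 1.5PN order. The point-mass result misses terms at both 0PN and 1PN order.

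The leading effect can be written as a force. The induced charge is minus the horizon area over $4\pi$, times $\varphi_H'$ [12,13]. Here it equals $q_2=2(1+\sigma)m_2^2q\dot r/r^2$. It adds to the relative acceleration the friction term

$$
\delta\mathbf a=-\frac{qq_2}{\nu r^2}\,\mathbf n=-2(1+\sigma)\,\alpha^2\nu\,\frac{\dot r}{r^4}\,\mathbf n . \tag{22}
$$

This is a 2.5PN force, absent from the 2.5PN equations of Ref. [6]. Its work reproduces the first term of Eq. (2).

The new loss is comparable to terms that existing models keep. The radiated monopole moment is $qz_1+\tfrac16q\,d^2y_1^2/dt^2$, and the square of its time derivative gives the power $q^2m_2^2(1+\tfrac23m_2)^2\dot r^2/r^4$. Hence

$$
\frac{\text{absorbed monopole power}}{\text{radiated monopole power}}=\frac{2(1+\sigma)}{(1+\frac23m_2)^2}. \tag{23}
$$

For $\chi=0$ this lies between $36/25$ and $4$. Relative to the leading dipole loss per period, $\tfrac{2\pi}3\alpha^2\nu^2u^{5/2}(1+e^2/2)$, the absorbed energy is $3(1+\sigma)ue^2(1+e^2/4)/(1+e^2/2)$. This reaches $5u$ for a nearly parabolic orbit and $\chi=0$.

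Next consider a quadrupole-driven inspiral of small eccentricity, and put $\eta=\tfrac5{32}(1+\sigma)\alpha^2$. Adding the leading term of Eq. (12), at fixed $L$, to Peters' equations [27] gives

$$
\dot x=\frac{64\nu}5x^5\Big[1+\Big(\frac{157}{24}+\eta\Big)e^2\Big],\qquad
\frac{d\ln e^2}{d\ln x}=-\frac{19}6-\eta . \tag{24}
$$

The eccentricity now decays as $e\propto f^{-19/18-\eta/3}$, with $f=\Omega/\pi$. A relative correction $cx^k$ to $\dot x$ changes the stationary-phase phase by the relative amount $-40cx^k/[(2k-5)(2k-8)]$. With $k=-19/6-\eta$, we obtain

$$
\Psi(f)=\frac{3x^{-5/2}}{128\nu}\Big[1-\frac{15\,(157+24\eta)}{(34+6\eta)(43+6\eta)}\,e^2(f)\Big]. \tag{25}
$$

This holds to first order in $\eta$ and $e^2$. At $\eta=0$ it reduces to the GR coefficient $2355/1462$ [28]. The known contributions of scalar radiation add to it linearly.

On a circular orbit the monopole term vanishes. We insert $1/r=x[1+(1-\nu/3)x+\chi m_2(1-m_2/3)x^{3/2}]$ [20] into Eqs. (3) and (6). Relative to the leading dipole flux $\mathcal F_d=\alpha^2\nu^2x^4/3$, the horizon term is

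$$
\begin{aligned}
\frac{\Omega\dot S}{\mathcal F_d}={}&-\chi m_2x^{3/2}\Big[1+\Big(2-\frac{4\nu}3-m_1-\frac{m_1^2}2\Big)x\Big]\\
&+m_2^2x^3\Big[\mathcal C-4\chi^2\Big(1-\frac{m_2}3\Big)\Big].
\end{aligned}\tag{26}
$$

The binary of Ref. [5] has $m_1=1.5/7.2$ and $\chi=-0.19$. For it, Eq. (26) is $0.150\,x^{3/2}(1+1.55x)+2.66\,x^3$, or about 2.5% at $x=1/6$. The sign hastens the merger, and the size leaves the one-cycle dephasing found there essentially intact.

For the same masses, Eq. (19) gives $\delta q/q\simeq0.142\,\beta x^3$. A star with $\beta=-100$ loses roughly 6% of its charge by $x=1/6$. Equation (20) predicts complete descalarization before that frequency when $|\beta|\gtrsim760$. These numbers are truncated PN estimates, and we have not compared them with the simulation data.

## VI. Conclusion

We have computed the scalar energy and angular momentum exchanged with the horizon of a BHNS binary through 2PN order, for any mass ratio, eccentricity, aligned spin and stellar charge. Point-mass models miss these terms from 0PN order on eccentric orbits, and from 0.5PN order on circular orbits with a spinning BH. We have also shown that a BH companion screens the charge of a NS near the onset of scalarization and can descalarize it.

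A full 2PN phasing still requires the 2PN radiation to infinity, including its spin dependence. Precessing spins are also left open. Both new effects can be tested with simulations like that of Ref. [5]. An eccentric run should show the BH mass growing according to Eq. (12), and a circular run near the onset should show the NS charge falling according to Eq. (18).

## Appendix A: Scalar modes of the Kerr black hole

Let $\hat r$ be the Boyer–Lindquist radius, $r_\pm=m_2(1\pm\sigma)$, and $\Omega_H$ the angular velocity of the horizon. Consider a mode $R(\hat r)Y_{lm}e^{-i\omega\tau}$. Up to terms of order $\omega^2$, the radial equation is hypergeometric [29]. Its ingoing solution is

$$
R\propto\zeta^{-ip}(\hat r-r_-)^{-l-1}\,{}_2F_1(\mathsf a,\mathsf b;\mathsf c;\zeta),\qquad \zeta=\frac{\hat r-r_+}{\hat r-r_-},
$$

with $2p=[2(1+\sigma)m_2\omega-\chi m]/\sigma$ and

$$
\mathsf a=l+1-2ip+2im_2\omega,\qquad \mathsf b=l+1-2im_2\omega,\qquad \mathsf c=1-2ip .
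$$

Normalize $R\to\hat r^{\,l}$ for $m_2\ll\hat r\ll r$. Since $\mathsf a+\mathsf b-\mathsf c=2l+1$, the connection formula at $\zeta=1$ gives the horizon amplitude

$$
|R_H|^2=(2\sigma m_2)^{2l}\left|\frac{\Gamma(\mathsf a)\Gamma(\mathsf b)}{(2l)!\,\Gamma(\mathsf c)}\right|^2 . \tag{A1}
$$

For $l=0$ this is $1+O(\omega^2)$. For $l=m=1$, to first order in $\omega$,

$$
\begin{aligned}
|R_H|^2&=\sigma^2m_2^2(1+4p^2)\big[1+4m_2\omega\,{\rm Im}\,\psi^{(0)}(2+2ip)\big]\\
&=m_2^2\big\{1-4m_2\omega[(1+\sigma)\chi+B]\big\}.
\end{aligned}
$$

The horizon area is $A=8\pi(1+\sigma)m_2^2$. With $\hat\phi$ the azimuth on the horizon, the energy flux is

$$
\mathcal P=\frac{A}{16\pi^2}\oint\partial_\tau\varphi\,(\partial_\tau+\Omega_H\partial_{\hat\phi})\varphi\;d^2\Omega .
$$

The torque follows by replacing the first factor with $-\partial_{\hat\phi}\varphi$. The monopole gives the first term of Eq. (2).

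For the dipole, expand $g_x+ig_y=\sum_\omega G_\omega e^{i\omega\tau}$. Each term is an $l=m=1$ mode, and contributes

$$
S'=\frac{A}{12\pi}(\omega-\Omega_H)|R_H|^2|G_\omega|^2=\frac{m_2^3}3(-\chi+\mathcal Cm_2\omega)|G_\omega|^2,\qquad \mathcal P=\omega S'.
$$

Parseval's theorem then gives the dipole terms of Eqs. (2) and (3).

Finally, $\varphi_H$ differs slightly from the external field $\varphi_2$ on the worldline. Use harmonic coordinates with $Z=(\hat r-m_2)\cos\theta$ and $X^2+Y^2=[(\hat r-m_2)^2+\chi^2m_2^2]\sin^2\theta$. The regular static $l=2$, $m=0$ mode is

$$
\Big[(\hat r-m_2)^2-\frac{\sigma^2m_2^2}3\Big]P_2(\cos\theta)=Z^2-\frac{X^2+Y^2}2+\frac{\chi^2m_2^2}3-\frac{m_2^2}3P_2(\cos\theta).
$$

It has zero horizon average, but contributes the constant $\chi^2m_2^2/3$ to $\varphi_2$. Therefore

$$
\varphi_H=\varphi_2-\tfrac16\chi^2m_2^2(\hat{\boldsymbol\ell}\cdot\nabla)^2\varphi . \tag{A2}
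$$

## Appendix B: The near-zone scalar field

Write $\mathbf x-\mathbf y_A=r_A\mathbf n_A$. Through relative order $v^4$, the time-symmetric solution of Eq. (1) is

$$
\varphi-\varphi_0=q\Big[\frac{z_1}{r_1}+\frac12\partial_t^2(z_1r_1)+\frac1{24}\partial_t^4r_1^3\Big]+\delta\varphi,\qquad
\nabla^2\delta\varphi=-q\,h^{ab}\partial_a\partial_b\frac1{r_1}. \tag{B1}
$$

We evaluate it at $\mathbf y_2$ by taking the finite part, which is unambiguous at this order.

The redshift $z_1$ and the 1PN acceleration $\mathbf a_1$ take their GR values [6,30]. In particular,

$$
r\,\mathbf n\cdot\mathbf a_1=-U_2\big[1-5U_1-4U_2-\tfrac32N_2^2+v_1^2-4\mathbf v_1\!\cdot\!\mathbf v_2+2v_2^2-\dot r(4N_1-3N_2)\big].
$$

In units of $q/r$, the three terms in the bracket of Eq. (B1) are

$$
\begin{aligned}
z_1={}&1-\tfrac12v_1^2-U_2-\tfrac18v_1^4\\
&-U_2\big[\tfrac32v_1^2-4\mathbf v_1\!\cdot\!\mathbf v_2+2v_2^2-\tfrac12N_2^2-\tfrac32U_1-\tfrac12U_2\big],\\[3pt]
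\tfrac r2\partial_t^2(z_1r_1)={}&\tfrac12(v_1^2-N_1^2-U_2)-\tfrac14v_1^2(v_1^2-N_1^2)\\
&+U_2\big[\tfrac14v_1^2+\tfrac12\mathbf v_1\!\cdot\!\mathbf v_2-\tfrac12v_2^2+\tfrac32N_1^2+\tfrac34N_2^2+2U_1+\tfrac32U_2\big],\\[3pt]
\tfrac r{24}\partial_t^4r_1^3={}&\tfrac38(v_1^2-N_1^2)^2+\tfrac18U_2\big[-7v_1^2-2\mathbf v_1\!\cdot\!\mathbf v_2+3v_2^2\\
&\qquad+5N_1^2-2N_1N_2-9N_2^2-2U_1+4U_2\big].
\end{aligned}\tag{B2}
$$

For $\delta\varphi$ we need only the leading potentials [30]:

$$
\begin{aligned}
h^{00}&=-4\sum_A\frac{m_A}{r_A},\qquad h^{0i}=-4\sum_A\frac{m_Av_A^i}{r_A},\\
h^{ij}&=-4\sum_A\frac{m_Av_A^iv_A^j}{r_A}-\frac{(m_1^2+q^2)n_1^in_1^j}{r_1^2}-\frac{m_2^2n_2^in_2^j}{r_2^2}
+8m_1m_2\big(\mathsf G_{ij}-\tfrac12\delta_{ij}\mathsf G_{kk}\big).
\end{aligned}
$$

Here $\mathsf G_{ij}=\partial_{y_1^{(i}}\partial_{y_2^{j)}}\ln(r_1+r_2+r)$. The $q^2$ term appears because the stress of $q/r_1$ has the same form as that of the Newtonian potential $m_1/r_1$. We treat the three types of term in turn.

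*Terms linear in the masses.* Their source is

$$
4q\sum_A\frac{m_A}{r_A}\big[(v_A-v_1)^i(v_A-v_1)^j\partial_i\partial_j-a_1^i\partial_i\big]\frac1{r_1}.
$$

We use $\int d^3x/(r_1r_2^2)=-4\pi\ln r+\text{const}$ and its counterpart with $1\leftrightarrow2$. In units of $q/r$, body 1 contributes $-2U_1U_2$ and body 2 contributes $4U_2(v^2-2\dot r^2-U_2)$.

*Quadratic self-terms.* Use $n^in^j\partial_i\partial_jr^{-1}=2r^{-3}$ for body 1. For body 2, integrate by parts and use $\partial_i\partial_j(n^in^jr^{-3})=2r^{-5}$. In both cases $\nabla^2r^{-3}=6r^{-5}$ completes the integral. The sum is $(m_1^2+q^2+m_2^2)/(3r^2)$ in the same units.

*The cross term.* The distributional solution of $\nabla^2\mathsf H=2\mathsf G_{ij}\partial_i\partial_jr_1^{-1}$ is [30]

$$
\mathsf H=-\frac1{2r_1^3}-\frac1{4r^3}-\frac1{4r_1^2r}-\frac{r_2}{2r_1^2r^2}+\frac{r_2}{2r_1^3r}+\frac{3r_2^2}{4r_1^2r^3}+\frac{r_2^2}{2r_1^3r^2}-\frac{r_2^3}{2r_1^3r^3}.
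$$

Since $\mathsf G_{kk}(\mathbf y_1)=-1/(2r^2)$, this part of $\delta\varphi$ is $-2qm_1m_2[2\mathsf H+1/(r^2r_1)]$. At $\mathbf y_2$ we have $\mathsf H=-1/r^3$, so the contribution is $2U_1U_2$.

Adding these terms to Eq. (B2) and applying Eq. (A2) gives Eq. (5).

The same field can be evaluated at $\mathbf y_1$ on a circular orbit. The terms linear in the masses give $qm_2\Omega^2(1-2m_2)$, and the self-terms vanish. The finite part of $\mathsf H$ there is $1/(3r^3)$, so the cross term gives $-\tfrac43qm_1m_2\Omega^2$. The sum is Eq. (17).

For the gradient, the 1PN truncation of Eq. (B1) gives, at $\mathbf y_2$,

$$
\nabla\varphi=\frac q{r^2}\big[(1-U_2-\tfrac32N_1^2)\mathbf n+N_1\mathbf v_1\big],\qquad \partial_t\varphi=-\frac{qN_1}{r^2}.
$$

Projecting on the rest frame of the BH gives

$$
\mathbf g=(1-U_1)\nabla\varphi+\tfrac12\mathbf v_2(\mathbf v_2\cdot\nabla\varphi)+\mathbf v_2\,\partial_t\varphi .
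$$

With $\mathbf v_1=m_2\mathbf v$ and $\mathbf v_2=-m_1\mathbf v$, this is Eq. (6).

## Appendix C: Integrals over the orbit

Put $s=1/r$, $k=j^2s^2$ and $\rho=P+2s-k$. We invert the energy and angular momentum of Ref. [20], including Eq. (8) and the Kerr quadrupole, and find

$$
\begin{aligned}
\dot r^2={}&\rho-(1-2\nu)P(P-k)-(6-7\nu)Ps-(10-5\nu)s^2+(8-3\nu)sk\\
&+\chi m_2js^2[m_1P-2(1+m_2)s]+(1-3\nu+\nu^2)P^2(P-k)\\
&+\big(6-\tfrac{97}4\nu+\tfrac{35}4\nu^2\big)P^2s+\big(18-\tfrac{127}2\nu+18\nu^2\big)Ps^2+\big(26-\tfrac{81}2\nu+10\nu^2\big)s^3\\
&-\big(8-\tfrac{45}2\nu+\tfrac{13}2\nu^2\big)Psk-\big(33-\tfrac{75}4\nu+6\nu^2\big)s^2k+\tfrac14(15\nu-\nu^2)sk^2\\
&+\alpha^2m_1s^2\big(\tfrac23m_1s-k\big)+\chi^2m_2^2s^3,
\end{aligned}\tag{C1}
$$

$$
r\dot\phi=js\big[1-\tfrac12(1-2\nu)P-(4-2\nu)s\big]+\chi m_2s\big(2m_2s-\tfrac12m_1P\big). \tag{C2}
$$

The positions are $\mathbf y_1=(m_2+D)r\mathbf n$ and $\mathbf y_2=(D-m_1)r\mathbf n$, with $D=\tfrac12\nu(m_1-m_2)(v^2-s)$. Equation (5) then becomes

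$$
\begin{aligned}
\frac ws={}&1-\tfrac12m_2^2\rho-\tfrac32m_2s+\tfrac18m_2^3(4-m_2)P^2-\tfrac14m_2^3(2+m_2)Pk+\tfrac38m_2^4k^2\\
&+m_2\big(-6+2m_2+\tfrac32m_2^2+m_2^3\big)Ps+m_2\big(\tfrac{63}8-4m_2-\tfrac12m_2^2-2m_2^3\big)sk\\
&+\tfrac1{12}\big(4-113m_2+11m_2^2+18m_2^3+24m_2^4+4q^2+2\chi^2m_2^2\big)s^2 .
\end{aligned}\tag{C3}
$$

Exchanging the labels in $z_1$ gives

$$
\begin{aligned}
z_2={}&1-\tfrac12m_1^2P-m_1(1+m_1)s+\tfrac18m_1^3(4-m_1)P^2-\tfrac12m_1m_2^2(1+m_1)sk\\
&+m_1\big(-\tfrac32+m_1+\tfrac12m_1^2+m_1^3\big)Ps+m_1\big(-\tfrac32+2m_1-\tfrac12m_1^2+2m_1^3\big)s^2 .
\end{aligned}\tag{C4}
$$

By definition, $\mathcal R=(s/w)^4(dw/ds)^2\dot r^2/z_2^2$, with the derivative taken at fixed $P$ and $j$. Inserting Eqs. (C1), (C3) and (C4), and eliminating $s$ in favor of $w$, gives Eq. (11). The conditions $\mathcal R=d\mathcal R/dw=0$ give Eq. (10).

To integrate, set $w=uy$ and $\varepsilon=1+j^2P$. Then $\mathcal R=u(\mathcal R_0+\delta)$, where $\mathcal R_0=\varepsilon-(y-1)^2$ and $\delta$ collects the PN terms. Let $\langle F\rangle$ be the average of $F(1+\sqrt\varepsilon\cos\vartheta)$ over $\vartheta$. We treat each integral as a contour integral around the two turning points and expand in $\delta$:

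$$
\begin{aligned}
\oint F\sqrt{\mathcal R_0+\delta}\;dy&=2\pi\Big[\langle F\mathcal R_0\rangle+\tfrac12\langle F\delta\rangle+\tfrac14\partial_\varepsilon\langle F\delta^2\rangle+\dots\Big],\\
\oint\frac{F\,dy}{\sqrt{\mathcal R_0+\delta}}&=2\pi\big[\langle F\rangle+\partial_\varepsilon\langle F\delta\rangle+\dots\big].
\end{aligned}\tag{C5}
$$

The derivative acts only on the moments

$$
\langle y^n\rangle=\sum_i\binom n{2i}\binom{2i}i\Big(\frac\varepsilon4\Big)^i ,
$$

and not on the coefficients of $F$ and $\delta$.

With $F=y^2$, the first formula gives, through 1PN order,

$$
\frac{\oint w^2\sqrt{\mathcal R}\,|dw|}{2\pi u^{7/2}}=\frac\varepsilon2+\frac{\varepsilon^2}8
+u\Big[\frac{2-\nu}2+\Big(7-\frac{21m_2}4+\frac{3m_2^2}2\Big)\varepsilon+\Big(\frac{27}8-3m_2+\frac{3m_2^2}{16}\Big)\varepsilon^2\Big].
$$

At order $u^2$, apart from the $\alpha^2$ and $\chi^2$ terms, the coefficients of $\varepsilon^0$ and $\varepsilon^1$ are

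$$
18-\tfrac{169}8m_2+\tfrac{77}4m_2^2-\tfrac{15}2m_2^3+\tfrac{15}8m_2^4,\qquad
\tfrac{177}2-\tfrac{1851}{16}m_2+\tfrac{1191}{16}m_2^2-\tfrac{195}8m_2^3+\tfrac{45}{16}m_2^4 .
$$

The coefficients of $\varepsilon^2$ and $\varepsilon^3$ are half those of $e^2$ and $e^4$ in $\mathcal M_2$. On substituting $\varepsilon=e^2+1+j^2P_c$, the $e$-independent terms cancel, as they must. What remains is Eqs. (12) and (13).

For the dipole, Eq. (6) gives $|\mathbf g|^2=q^2s^4[1-2s+(1-2m_2^2)\rho]$. The angle $\Theta$ of $\mathbf g$ in the frame of the BH obeys

$$
d\Theta=(\dot\phi-\Omega_p)\,dt+\tfrac12(1+m_2^2)\,d(r\dot r\dot\phi).
$$

We integrate the last term by parts, use $dt=|ds|/(s^2|\dot r|)$, and apply Eq. (C5) with $s=uy$ and $\delta$ taken from Eq. (C1). This gives

$$
\oint|\mathbf g|^2z_2\,dt=2\pi q^2u^{5/2}\mathcal G_0,\qquad \oint|\mathbf g|^2d\Theta=2\pi q^2u^4\mathcal G_1 .
$$

The other two integrals are needed only at Newtonian order, where $|\mathbf g'|^2=q^2s^6(k+4\rho)$:

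$$
\begin{aligned}
\oint|\mathbf g'|^2dt&=2\pi q^2u^{11/2}\big(1+\tfrac{19}2e^2+\tfrac{69}8e^4+\tfrac9{16}e^6\big),\\
\oint s^3|\mathbf g|^2dt&=2\pi q^2u^{11/2}\big(1+5e^2+\tfrac{15}8e^4\big).
\end{aligned}
$$

Since $\hat{\boldsymbol\ell}\cdot(\mathbf g\times\mathbf g')\,d\tau_2=|\mathbf g|^2d\Theta$, Eqs. (2)–(4) now give Eqs. (14)–(16).
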